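\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Kb}{\overline{K}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{char}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\n}{\par\noindent}

\begin{document}

\title{Implicit constant fields as intersections of minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

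\begin{abstract}
By a theorem of Dutta, the implicit constant field of a valuation transcendental extension $K(x)|K$ lies in the henselization of each minimal field of definition. We prove that it equals the separable part of the intersection of these henselizations, unless their common residue field is Artin-Schreier closed, and we find the optimal bound for the number of fields needed. In the exceptional case we compute the intersection when $K$ is henselian of arbitrary rank, or has rank one. It is an abelian $p$-extension of the implicit constant field. As a consequence, we characterize the henselian fields over which equality always holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $(K,\nu)$ be a valued field and $\omega$ an extension of $\nu$ to the rational function field $K(x)$. We fix an extension $v$ of $\omega$ to $\overline{K(x)}$ and form all henselizations with respect to it. The \textbf{implicit constant field}
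\[ IC=IC(K(x)|K,\omega):=\Kb\cap K(x)^h \]
was defined by Kuhlmann \cite{Ku}, who used it to prescribe the value groups and residue fields of rational function fields.

Suppose that $\omega$ is \textbf{valuation transcendental}, that is, $\omega K(x)/\nu K$ is not a torsion group or $K(x)\omega|K\nu$ is not algebraic. Then the values $v(x-c)$ with $c\in\Kb$ have a maximum $\gamma$ \cite[Theorem 3.11]{Ku}. Set
\[ B:=\{b\in\Kb\mid v(x-b)=\gamma\}. \]
If $a$ has least degree over $K$ among the elements of $B$, then $(a,\gamma)$ is a \textbf{minimal pair of definition} and $K(a)$ is a \textbf{minimal field of definition} for $\omega$. For brevity we call $a$ a \textbf{minimal center}. Since $IC$ depends on $v$, we only use minimal centers belonging to this fixed $v$.

The main theorem of Dutta's paper \cite{D1} compares $IC$ with one minimal field. For value transcendental $\omega$ it gives
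\begin{equation}\label{eq:bounds}
(K(a)\cap K^r)^h\subseteq IC\subseteq K(a)^h,
\end{equation}
where $K^r$ is the absolute ramification field. For residue transcendental $\omega$ it gives the same with the absolute inertia field in place of $K^r$, and \eqref{eq:bounds} was extended to that case in \cite{D2}. Dutta and Ghosh \cite{DG} then proved that $[K(a)^h:IC]$ is the number of conjugates of $a$ in $B$, counted with multiplicity. Dutta and Mahboub \cite{DM} showed that these are exactly the conjugates of $a$ over $IC$.

In residue characteristic zero the two bounds in \eqref{eq:bounds} agree, so \emph{we assume throughout that $\ch K\nu=p>0$}. Then the field $K(a)$ alone does not determine $IC$: over a local field, everything between the two bounds occurs (Proposition \ref{prop:all}). However, $\omega$ usually has many minimal fields, and each gives an upper bound. As $IC|K$ is separable, the best bound obtainable in this way is
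\[ D=D(K(x)|K,\omega):=K^\sep\cap\bigcap_{b\text{ a minimal center}}K(b)^h. \]
The term $K^\sep$ can be omitted when $B$ has more than one element, because there is then a separable minimal center [cf.\ \cite[Theorem 3.7]{D1}].

\begin{Question}\label{question}
Is $IC=D$? If not, what is $D$?
\end{Question}

A field of characteristic $p$ is \textbf{Artin-Schreier closed} if each of its elements has the form $z^p-z$. Our first result turns the upper bound in \eqref{eq:bounds} into an equality. It needs no assumption on rank, henselianity, separability or defect.

\begin{Theorem}\label{thm:A}
Let $(K,\nu)$ be a valued field, $\omega$ a valuation transcendental extension of $\nu$ to $K(x)$, and $a$ a minimal center. Assume that $K(a)v$ is not Artin-Schreier closed. Then
\[ IC(K(x)|K,\omega)=D(K(x)|K,\omega). \]
More precisely, write $[K(a)^h:IC]=p^m$. Then there are minimal centers $b_1,\dots,b_m$ such that
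\[ IC=K^\sep\cap K(a)^h\cap K(b_1)^h\cap\dots\cap K(b_m)^h. \]
For all $p$ and $m\geq1$ there are examples in which $m+1$ minimal fields are necessary.
\end{Theorem}

The hypothesis holds for every $\omega$ as soon as $K\nu$ is not Artin-Schreier closed (Lemma \ref{lem:descent}), for instance when $K\nu$ is finite or finitely generated.

Without the hypothesis the equality can fail, and our second result measures the failure exactly. Let $a_1,\dots,a_n$ be the roots of the minimal polynomial of $a$ over $K$, with multiplicities, and set
\[ \varphi(\delta):=\sum_{i=1}^n\min\{\delta,v(a-a_i)\},\qquad
\Delta:=\{\delta\in v\Kb\mid \delta\geq\gamma\text{ and }\varphi(\delta)\in vK(a)\}. \]
For a convex subgroup $H$ of $v\Kb$, let $v_H$ be the coarsening of $v|_{\Kb}$ with value group $v\Kb/H$. We call a field \textbf{$p$-closed} if it has no cyclic extension of degree $p$. Let $\Gamma$ be the union of the proper convex subgroups $H$ such that the residue field $K(b)^hv_H$ is $p$-closed for every minimal center $b$.

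\begin{Theorem}\label{thm:B}
Let $(K,\nu)$ be a nontrivially valued field which is dense in its henselization; for example, let it be henselian or of rank one. Let $\omega$ be valuation transcendental with minimal center $a$, and assume that $K(a)v$ is Artin-Schreier closed. Then $\Gamma$ is a convex subgroup, equal to $\{0\}$ in rank one, and the following hold.
\sn (i) If the image of $\Delta$ in $v\Kb/\Gamma$ has no least element, then $D=IC$.
\n (ii) If $\gamma^*\in\Delta$ has least image, then $D$ is the largest Galois extension of $IC$ that is fixed pointwise by every $\tau\in\Aut(\Kb|K^h)$ with
\[ v(\tau a-a)>\gamma^*+\Gamma. \]
\n (iii) $D|IC$ is an abelian $p$-extension. It is elementary abelian if $vp\notin\Gamma$, in particular if $\ch K=p$ or $\nu$ has rank one.
\end{Theorem}

For trivial $\nu$ we have $D=IC$ by \eqref{eq:bounds}. So the two theorems settle Question \ref{question} for all henselian fields and all fields of rank one. Since $IC$ does not change when $K$ is replaced by $K^h$, they also settle it for arbitrary $K$ if minimality is understood over $K^h$. We do not compute the intersection of the minimal fields over $K$ itself in one case, namely when $K$ is not dense in $K^h$ and $K(a)v$ is Artin-Schreier closed.

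\begin{Theorem}\label{thm:C}
For a henselian field $(K,\nu)$ the following are equivalent:
\sn (i) $IC(K(x)|K,\omega)=D(K(x)|K,\omega)$ for every valuation transcendental $\omega$,
\n (ii) every finite separable extension of $K$ with Artin-Schreier closed residue field is $p$-closed.
\end{Theorem}

Two further lines of earlier work are related to ours. Sufficiently close irreducible polynomials are known to define extensions with the same maximal tame subextension; see \cite[Theorem 5.16]{MN}. Our results concern the wild part that such extensions share. For complete discretely valued fields with perfect residue field, Yoshida \cite{Y} studied when all Eisenstein polynomials near a given one define the same Galois extension; see also \cite{Mo}. At the last ramification break the answer depends on the residue field, as it does for Fontaine's property $(P_m)$ \cite{SY}. The Artin-Schreier condition above is a form of the same phenomenon.

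Sections \ref{sec:prelim} and \ref{sec:min} collect facts which are essentially known, with short proofs. Theorem \ref{thm:A} is proved in Section \ref{sec:A}. In Section \ref{sec:cyclic}, the core of the paper, we decide when a cyclic extension of degree $p$ lies in all minimal fields. Theorem \ref{thm:B} is deduced in Section \ref{sec:B}. Section \ref{sec:other} contains the proof of Theorem \ref{thm:C} and a formula for $IC$ which also covers valuation algebraic extensions. The examples in Section \ref{sec:ex} show that the results are sharp.

\section{Preliminaries}\label{sec:prelim}

The value group and residue field of a valued field $(E,v)$ are $vE$ and $Ev$. For nonzero $y,z$ we write $y\sim z$ if $v(y-z)>vy$. For $E\subseteq\Kb$ we set $G_E:=\Aut(\Kb|E)$. This group acts on $\Kb(x)$, fixing $x$. Fixed fields of subgroups of $G_K$ are taken inside $K^\sep$. We use general ramification theory as presented in \cite{EP}.

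\subsection{Roots in $B$}
For $a\in\Kb$ and $\delta$ in an ordered group containing $v\Kb$, let $v_{a,\delta}$ be the valuation given by $v_{a,\delta}(\sum c_i(x-a)^i)=\min\{vc_i+i\delta\}$. For every $a\in B$ we have $v=v_{a,\gamma}$ on $\Kb(x)$, and $B$ is the ball $\{b\in\Kb\mid v(b-a)\geq\gamma\}$.

For $0\neq f=\sum c_i(x-a)^i\in\Kb[x]$, let $j(f)$ be the number of roots of $f$ in $B$, with multiplicities. This is Dutta's $j$-invariant [cf.\ \cite[Section 2.2]{DM}]. It is additive on products. Factoring $f$ shows that $j(f)$ is the largest $i$ with $vc_i+i\gamma=vf$. Hence $f\sim g$ implies $j(f)=j(g)$. Further, if the $j(f_i)$ are pairwise distinct, then
\begin{equation}\label{eq:orth}
v\Big(\sum f_i\Big)=\min vf_i\quad\text{and}\quad j\Big(\sum f_i\Big)=\max\{j(f_i)\mid vf_i\text{ is minimal}\}.
\end{equation}

If $j(g)=0$ and $b,b'\in B$, then
\begin{equation}\label{eq:unit}
vg(b)=vg,\qquad g(b')\sim g(b),\qquad v\Big(\frac{g(b')}{g(b)}-1\Big)\geq v(b'-b)-\gamma.
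\end{equation}
Indeed, each root $z$ of $g$ satisfies $v(b-z)=v(x-z)<\gamma$, and $g(b')/g(b)$ is the product of the elements $1+(b'-b)/(b-z)$.

\begin{Lemma}\label{lem:min}
Let $K\subseteq E\subseteq\Kb$. Let $a\in B$ have least degree $n$ over $E$, with minimal polynomial $Q$.
\sn (i) If $b\in B$ has degree $n$ over $E$, then $vE(b)=vE(a)$ and $E(b)v=E(a)v$.
\n (ii) If $g\in E[x]$, $\deg g<n$ and $vg(a)\geq vQ$, then $Q+g$ is the minimal polynomial over $E$ of an element of $B$.
\n (iii) $j(Q)$ divides $j(f)$ for every nonzero $f\in E[x]$.
\end{Lemma}

\begin{proof}
A nonzero $g\in E[x]$ of degree less than $n$ has no root in $B$. So $g(b)\sim g(a)$, which gives (i). In (ii), we get $j(Q+g)=j(Q)>0$ from \eqref{eq:orth} and \eqref{eq:unit}, and a root in $B$ has degree at least $n$. For (iii), apply \eqref{eq:orth} to the $Q$-expansion of $f$.
\end{proof}

\subsection{$p$-closed fields}
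In characteristic $p$, being $p$-closed is the same as being Artin-Schreier closed. We will use a theorem of Whaples \cite{W}: a field with a cyclic extension of degree $p$ for odd $p$, or of degree $4$ for $p=2$, has a Galois extension with group $\ZZ_p$.

\begin{Lemma}\label{lem:descent}
Let $k$ be a field of characteristic $p$, or a henselian field of residue characteristic $p$. If a finite extension $k'$ of $k$ is $p$-closed, then so is $k$.
\end{Lemma}

\begin{proof}
Purely inseparable extensions preserve the absolute Galois group, so we may assume that $k'|k$ is separable. In characteristic $p$, the trace $k'\to k$ is onto and commutes with $z\mapsto z^p-z$, and the claim follows.

Let $\ch k=0$ and suppose that $k$ is not $p$-closed. If $p=2$, then $-7$ is a square by Hensel's Lemma, so every element of $k$ is a sum of squares. Hence some sum of two squares is not a square, and its square root lies in a cyclic extension of degree $4$. Thus $k$ has a $\ZZ_p$-extension for any $p$. Its compositum with $k'$ is a $\ZZ_p$-extension of $k'$, a contradiction.
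\end{proof}

\section{Minimal fields over the implicit constant field}\label{sec:min}

The following proposition is contained in \cite{D1,DG,DM}.

\begin{Proposition}\label{prop:stab}
We have $G_{IC}=\{\tau\in G_{K^h}\mid\tau B=B\}$, and $IC(b)=K(b)^h$ for all $b\in B$. A minimal center $a$ also has least degree over $IC$ among the elements of $B$. If $Q$ and $P$ are its minimal polynomials over $K$ and $IC$, then $Q=PU$ with $j(U)=0$.
\end{Proposition}

\begin{proof}
The field $K(x)^h\cap K^\sep(x)$ is the decomposition field of $v$ in $K^\sep(x)|K(x)$. An element of $G_K$ preserves $v_{a,\gamma}$ exactly when it preserves $v|_{\Kb}$ and $B$. Since $IC|K$ is separable, this gives the first claim. An element of $G_{K^h}$ fixing some $b\in B$ preserves $B$, so $K^h\subseteq IC\subseteq K^h(b)=K(b)^h$.

Let $f$ be the minimal polynomial over $IC$ of some $b\in B$. All its roots lie in $B$, so $j(f)=\deg f$. As $f\in K(x)^h$ and henselizations are immediate, there are $f_1,f_2\in K[x]$ with $ff_2\sim f_1$. By Lemma \ref{lem:min}(iii), $j(Q)$ divides $j(f_1)-j(f_2)=\deg f$. On the other hand, $\deg P=j(P)\leq j(Q)$. Hence $\deg P=j(Q)\leq\deg f$, and the remaining claims follow.
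\end{proof}

Our inductions enlarge the base field. \underline{Until the end of Section \ref{sec:B}}, $M$ denotes a finite separable extension of $IC$. Thus $M$ is henselian, and $G_M$ preserves both $B$ and the valuation $v$ on $\Kb(x)$. Let $j_M$ be the least degree over $M$ of an element of $B$, let $S_M$ be the set of elements of $B$ of this degree, and put
\[ D_M:=K^\sep\cap\bigcap_{b\in S_M}M(b). \]
Part (i) of the next lemma is Ax's argument \cite{Ax}; see \cite{F} for refinements over complete discretely valued fields.

\begin{Lemma}\label{lem:M}
Take $a\in S_M$.
\sn (i) $j_M$ is a power of $p$.
\n (ii) $D_M|M$ and $D|IC$ are finite Galois $p$-extensions.
\n (iii) For $\tau\in G_M$ and $y\in M(a)^\times$, we have $\tau y\sim y$ and $v(\tau y/y-1)\geq v(\tau a-a)-\gamma$.
\n (iv) If $M'|M$ is a separable subextension of $M(a)|M$, then $S_{M'}=\{b\in S_M\mid M'\subseteq M(b)\}$.
\end{Lemma}

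\begin{proof}
(i) Write $j=j_M$ and let $P=\sum c_i(x-a)^i$ be the minimal polynomial of $a$ over $M$. Then $c_j=1$ and $vc_i+i\gamma\geq j\gamma$. Let $q$ be the largest power of $p$ dividing $j$. The Hasse derivative $\sum\binom iq c_i(x-a)^{i-q}$ lies in $M[x]$ and $v\binom jq=0$. So it has degree $j-q$ and all its roots lie in $B$. This forces $j=q$.

(ii) The group $G_M$ permutes $S_M$, and $G_{IC}$ permutes the minimal centers. So both extensions are normal. Their degrees divide $j_M$ and $j_{IC}$ respectively.

(iii) Write $y=g(a)$ with $g\in M[x]$ and $\deg g<j$, and apply \eqref{eq:unit} to $a$ and $\tau a$.

(iv) For $b\in B$ we have $[M'(b):M]\geq[M(b):M]\geq j$. Both inequalities are equalities exactly when $M'\subseteq M(b)$ and $b\in S_M$, and this happens for $b=a$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

A nontrivial Galois $p$-extension has a cyclic subextension of degree $p$, so we study these. Take $a\in S_M$ with minimal polynomial $P$ over $M$, and put $j:=j_M$ and $L:=M(a)$. Let $F|M$ be a cyclic extension of degree $p$ inside $L$. Let $\sigma$ generate its Galois group and let $R$ be the minimal polynomial of $a$ over $F$. Then
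\[ P=\prod_{i=0}^{p-1}\sigma^iR,\qquad vP=j\gamma,\qquad vR=j\gamma/p. \]
Let $A$ be the space of polynomials over $F$ of degree less than $j/p$. Its nonzero elements have no root in $B$, and evaluation at $a$ is a bijection $A\to L$. Set
\[ h_0:=\sigma R-R\in A\setminus\{0\},\qquad d:=h_0(a),\qquad\lambda:=vd\in vL,\qquad s:=\lambda-j\gamma/p\geq0. \]
We will often use that
\begin{equation}\label{eq:tele}
\sigma^iR=R+\sum_{l=0}^{i-1}\sigma^lh_0,\qquad\text{and hence}\qquad\sum_{l=0}^{p-1}\sigma^lh_0=0.
\end{equation}
Finally, set
\[ \rho=\rho(F):=\max\{v(\tau a-a)\mid\tau\in G_M,\ \tau|_F\neq\id\}\geq\gamma, \]
and write $\varphi_M(\delta):=v_{a,\delta}P$ and $\varphi_F(\delta):=v_{a,\delta}R$. Thus $\varphi_M(\delta)$ is the sum of $\min\{\delta,v(a-z)\}$ over the roots $z$ of $P$. This piecewise linear function maps $v\Kb$ bijectively onto itself, and
\begin{equation}\label{eq:lip}
\delta'-\delta\leq\varphi_M(\delta')-\varphi_M(\delta)\leq j(\delta'-\delta)\quad\text{for }\delta\leq\delta'.
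\end{equation}

\begin{Lemma}\label{lem:F}
(i) For $0\neq h\in A$, $b\in B$ and all $i$, we have $(\sigma^ih)(b)\sim h(a)$.
\n (ii) $s=\min\{v(\sigma f-f)-vf\mid f\in F(x)^\times\}$. In particular, $s$ and $\lambda$ are the same for all $a\in S_M$ with $F\subseteq M(a)$. Moreover, $s\leq vp$.
\n (iii) $\varphi_M(\delta)=p\varphi_F(\delta)$ for $\delta\leq\rho$, and $\varphi_F(\rho)=\lambda$. Hence $ps=\varphi_M(\rho)-\varphi_M(\gamma)$.
\end{Lemma}

\begin{proof}
(i) Extend $\sigma^i$ to $\tau\in G_M$. By \eqref{eq:unit} and Lemma \ref{lem:M}(iii),
\[ (\sigma^ih)(b)\sim(\sigma^ih)(\tau a)=\tau(h(a))\sim h(a). \]

(ii) The value $s$ is attained at $f=R$. Since $F(x)=M(x)(R)$, after multiplying a given $f$ by an element of $M[x]$ we can write $f=\sum_{i<p}c_iR^i$ with $c_i\in M[x]$. For $c_i\neq0$, Lemma \ref{lem:min}(iii) gives $j(c_iR^i)\equiv ij/p\pmod j$. So $vf=\min v(c_iR^i)$ by \eqref{eq:orth}. As $v((\sigma R/R)^i-1)\geq s$, we obtain $v(\sigma f-f)\geq vf+s$. By telescoping, the same bound holds for all powers of $\sigma$. Now $ph_0=\sum_l(h_0-\sigma^lh_0)$ shows that $vp\geq s$.

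(iii) Take $\tau\in G_M$ with $\tau|_F\neq\id$ and $v(\tau a-a)=\rho$. It preserves $v_{a,\delta}$ for $\delta\leq\rho$, and its powers permute the $\sigma^iR$ transitively. So all $\sigma^iR$ have the same value under $v_{a,\delta}$. Every root $z$ of $\sigma R$ satisfies $v(a-z)\leq\rho$. Hence $v_{a,\rho}(\sigma R)=v((\sigma R)(a))=\lambda$.
\end{proof}

The next argument is modeled on the classical computation of the norm at the ramification break of a cyclic extension of local fields \cite[Chapter V, \S3]{Se}.

\begin{Proposition}\label{prop:twist}
Assume that $Lv$ is not Artin-Schreier closed. Then there is $b\in S_M$ with $F\not\subseteq M(b)$. If $M=IC$ and $a$ is a minimal center, then $b$ can be chosen to be a minimal center.
\end{Proposition}

\begin{proof}
Put $E:=M$ for the first claim and $E:=K$ for the second. The minimal polynomial of $a$ over $E$ is $Q=PU$ with $U\in M[x]$ and $j(U)=0$. Take a unit $t\in L$ whose residue is not of the form $z^p-z$ with $z\in Lv$. Since $L|E(a)$ is immediate, there is $g\in E[x]$ with $\deg g<\deg Q$ and
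\[ g(a)\sim t\,d^p\,U(a). \]
Then $vg(a)=p\lambda+vU\geq vQ$. By Lemma \ref{lem:min}, $Q-g$ has a root $b\in B$ of least degree over $E$, and $M(b)v=Lv$. From $P(b)U(b)=g(b)$ and \eqref{eq:unit} we get $P(b)\sim td^p$.

Suppose that $F\subseteq M(b)$. Then $z:=R(b)/h_0(b)$ lies in $M(b)$. By \eqref{eq:tele} and Lemma \ref{lem:F}(i), we have $(\sigma^iR)(b)/h_0(b)=z+i+e_i$ with $ve_i>0$. Therefore
\[ \prod_{i=0}^{p-1}(z+i+e_i)=\frac{P(b)}{h_0(b)^p}\sim t. \]
It follows that $vz\geq0$ and $(zv)^p-zv=tv$. This contradicts the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $D\neq IC$, then by Lemma \ref{lem:M}(ii) the field $D$ contains a cyclic extension $F$ of $IC$ of degree $p$. Proposition \ref{prop:twist} gives a minimal center $b$ with $F\not\subseteq K(b)^h$, which is absurd. So $D=IC$.

Now start with $K^\sep\cap K(a)^h$, whose degree over $IC$ divides $p^m$. As long as the field at hand differs from $IC$, intersecting it with a suitable $K(b)^h$ divides its degree by at least $p$. So we reach $IC$ in at most $m$ steps. Optimality is shown in Example \ref{ex:sharp}.
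\end{proof}

\section{Cyclic extensions contained in all minimal fields}\label{sec:cyclic}

We keep the notation of Section \ref{sec:A}. Let $\mathcal H_M$ be the set of proper convex subgroups $H$ of $v\Kb$ such that $M(b)v_H$ is $p$-closed for all $b\in S_M$. Let $\Gamma_M$ be its union, which may be empty. Set
\[ J(F):=\{\alpha\in vL\mid0\leq\alpha\leq ps\}. \]
By Lemmas \ref{lem:min}(i) and \ref{lem:F}(ii), this set does not depend on the choice of $a\in S_M$ with $F\subseteq M(a)$. This section is devoted to the following criterion.

\begin{Proposition}\label{prop:crit}
We have $F\subseteq D_M$ if and only if $J(F)\subseteq\Gamma_M$.
\end{Proposition}

The condition is sufficient by the next lemma.

\begin{Lemma}\label{lem:suff}
Take $b\in S_M$ with $F\not\subseteq M(b)$. Then $\alpha:=p\lambda-vP(b)$ lies in $J(F)$, and $M(b)v_H$ is not $p$-closed for any convex subgroup $H$ containing $\alpha$.
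\end{Lemma}

\begin{proof}
The extension $F(b)|M(b)$ is cyclic of degree $p$, and $\sigma$ extends to a generator of its group. This generator preserves $v$, so $vP(b)=p\,vR(b)$. The element $\sigma(R(b))-R(b)=h_0(b)$ has value $\lambda$, so $vR(b)\leq\lambda$. Also $vP(b)\geq j\gamma$ and $vP(b)\in vM(b)=vL$. Hence $\alpha\in J(F)$.

Take $c\in M(b)$ with $vc=\lambda$ and put $z:=R(b)/c$. Then $vz=-\alpha/p\in H$ and $v(\sigma z-z)=0$. So $\sigma$ acts nontrivially on $F(b)v_H$. This field has degree at most $p$ over $M(b)v_H$, and is therefore a cyclic extension of degree $p$.
\end{proof}

For the converse, we first show that $F\subseteq D_M$ makes a norm map surjective, and that this forces the elements of $L$ to be close to $p$-th powers. Part (iii) below is inspired by the behaviour of deeply ramified fields [cf.\ \cite{KR}], but uses nothing from their theory.

\begin{Lemma}\label{lem:perf}
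Assume that $F\subseteq D_M$. Take $\alpha\in J(F)$ with $\alpha>0$, and let $H$ be the smallest convex subgroup of $v\Kb$ containing $\alpha$.
\sn (i) For every $y\in L$ with $vy\geq p\lambda-\alpha$ there is $h\in A$ such that
\begin{equation}\label{eq:norm}
y=\prod_{i=0}^{p-1}\big((\sigma^iR)(a)+(\sigma^ih)(a)\big).
\end{equation}
\n (ii) The group $H\cap vL$ is $p$-divisible. Every $y\in L^\times$ with $vy\in H$ can be written as
\begin{equation}\label{eq:perf}
y=z^p(1+e)\quad\text{with }z,e\in L\text{ and }ve\geq\alpha/p.
\end{equation}
\n (iii) Every $\tau\in G_M$ with $v(\tau a-a)\geq\rho$ fixes $Lv_H$ pointwise. In particular, $H\neq v\Kb$.
\end{Lemma}

\begin{proof}
(i) Write $y=g(a)$ with $g\in M[x]$ and $\deg g<j$. We have $vy\geq p\lambda-ps=vP$. By Lemma \ref{lem:min}(ii), $P+g$ is the minimal polynomial of some $b\in S_M$. Since $F\subseteq M(b)$, the minimal polynomial of $b$ over $F$ has the form $R+h$ with $h\in A$. Then $P+g=\prod_i\sigma^i(R+h)$, and we evaluate at $a$.

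(ii) Take $\beta\in vL$ with $0<\beta\leq\alpha$, and apply (i) to an element $y$ of value $p\lambda-\beta$. By \eqref{eq:tele} and Lemma \ref{lem:F}(i), we have $v((\sigma^iR)(a))\geq\lambda$ and $v((\sigma^ih)(a))=vh(a)$. So \eqref{eq:norm} forces $vh(a)=\lambda-\beta/p$, and thus $\beta/p\in vL$. Such elements $\beta$ generate $H\cap vL$, which is therefore $p$-divisible.

To prove \eqref{eq:perf}, we may now multiply $y$ by a $p$-th power and assume that $vy=p\lambda-\alpha$. Then $v((\sigma^iR)(a))\geq vh(a)+\alpha/p$. By \eqref{eq:unit} and Lemma \ref{lem:F}(ii),
\[ v\big((\sigma^ih)(a)-h(a)\big)=v(\sigma^ih-h)\geq vh(a)+s\geq vh(a)+\alpha/p. \]
Hence \eqref{eq:perf} holds with $z=h(a)$.

(iii) Put $\varepsilon:=\alpha/j$. By Lemma \ref{lem:F} and \eqref{eq:lip},
\begin{equation}\label{eq:eps}
\varepsilon\leq\rho-\gamma\qquad\text{and}\qquad\varepsilon\leq\alpha/p\leq s\leq vp.
\end{equation}
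We claim that $v(\tau y/y-1)\geq r\varepsilon$ for all integers $r\geq1$ and all $y\in L^\times$ with $vy\in H$. For $r=1$ this is Lemma \ref{lem:M}(iii). Assume the claim for $r$, and write $y$ as in \eqref{eq:perf}. Then
\[ v\big((\tau z/z)^p-1\big)\geq\min\{pr\varepsilon,\ vp+r\varepsilon\}\geq(r+1)\varepsilon. \]
We also have $v(\tau e-e)\geq(r+1)\varepsilon$. This follows from the induction hypothesis if $ve\in H$, and is clear otherwise. The claim for $r+1$ follows.

The multiples of $\varepsilon$ are cofinal in $H$, so $\tau$ fixes $Lv_H$. If $H=v\Kb$, every such $\tau$ would fix $L$, contrary to the definition of $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
By Lemma \ref{lem:suff}, only necessity remains. Assume that $F\subseteq D_M$. The valuation $v|_{\Kb}$ is nontrivial, since $\sigma y\sim y$ for all $y\in F^\times$. By Proposition \ref{prop:twist} and Lemma \ref{lem:min}(i), we get $\{0\}\in\mathcal H_M$.

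Now take $\alpha$ and $H$ as in Lemma \ref{lem:perf}. We have to show that $H\in\mathcal H_M$. As $a\in S_M$ is arbitrary and $J(F)$ does not depend on it, it suffices to prove that
\[ k:=Lv_H\text{ is $p$-closed.} \]
We denote the induced valuation on $k$ by $v$ as well. Its value group is $H\cap vL$.

\smallskip
\emph{Step 1: we may assume that $k_0:=Mv_H$ is dense in $k$.}
Let $M'\subseteq L$ be the fixed field of the open subgroup $\{\tau\in G_M\mid v(\tau a-a)\geq\rho\}$. It does not contain $F$, so $F':=FM'$ is cyclic of degree $p$ over $M'$, and $\rho(F')=\rho$. By Lemma \ref{lem:M}(iv), we have $a\in S_{M'}$ and $F'\subseteq D_{M'}$. The element $\varepsilon=\alpha/j$ lies in $vL$ by Lemma \ref{lem:perf}(ii). It lies in $J(F')$ by \eqref{eq:eps}, \eqref{eq:lip} and Lemma \ref{lem:F}(iii). We replace $(M,F,\alpha)$ by $(M',F',\varepsilon)$, which changes neither $L$ nor $H$.

Now all of $G_M$ fixes $k$, by Lemma \ref{lem:perf}(iii). Since $G_M$ maps onto $\Aut(\Kb v_H|k_0)$, the finite extension $k|k_0$ is purely inseparable. If $\ch k=0$, then $k=k_0$. Suppose that $\ch k=p$. Property \eqref{eq:perf} passes to $k$. Applying it repeatedly to the error term, we find for $y\in k^\times$ elements $z_i\in k$ with
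\[ v\big(y-(z_1+\dots+z_r)^p\big)\geq vy+r\alpha/p. \]
So $k^p$ is dense in $k$, and hence so is $k^{p^N}$ for every $N$. For large $N$ this field lies in $k_0$.

\smallskip
\emph{Step 2: reduction of the norm map.}
For $u\in L$, let $h\in A$ be the polynomial with $h(a)=ud$, and put $\theta(u):=(\sigma h)(a)/d$. The map $\theta:L\to L$ is $M$-linear and preserves $v$. It induces a $k_0$-linear isometry of $k$. By density, this isometry is multiplication by an element $\zeta\in k$. From \eqref{eq:tele} we get
\[ \frac{(\sigma^iR)(a)}{d}=\sum_{l<i}\theta^l(1)\qquad\text{and}\qquad1+\zeta+\dots+\zeta^{p-1}=0. \]
Take $t\in L$ with $vt\geq-\alpha$. By \eqref{eq:norm} for $y=td^p$, there is $u\in L$ with
\[ t=\prod_{i=0}^{p-1}\Big(\theta^i(u)+\sum_{l<i}\theta^l(1)\Big). \]
Here $v_Hu\geq0$, since otherwise every factor has negative value under $v_H$. Taking residues, we conclude that
\begin{equation}\label{eq:Psi}
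\{t\in k\mid vt\geq-\alpha\}\subseteq\Psi(k),\quad\text{where }\Psi(Z):=\prod_{i=0}^{p-1}\Big(\zeta^iZ+\sum_{l<i}\zeta^l\Big).
\end{equation}

\smallskip
\emph{Step 3: the case $\ch k=p$.}
Here $\zeta=1$ and $\Psi(Z)=Z^p-Z$. Take $t\in k$ with $vt<-\alpha$ and write $t=z^p(1+e)$ as in \eqref{eq:perf}. Then
\[ v(t-\Psi(z))=v(z^pe+z)\geq\min\{vt+\alpha/p,\ vt/p\}=vt+\alpha/p. \]
Since $vt\in H$, finitely many such steps lead to an element of value at least $-\alpha$. As $\Psi$ is additive, \eqref{eq:Psi} gives $k=\Psi(k)$. So $k$ is $p$-closed.

\smallskip
\emph{Step 4: the case $\ch k=0$.}
Here $\zeta$ is a primitive $p$-th root of unity. Put $\pi:=\zeta-1$, so that $vp=(p-1)v\pi$. Then
\[ \Psi(Z)=\prod_{i=0}^{p-1}\frac{\zeta^i(1+\pi Z)-1}{\pi}=\pm\frac{(1+\pi Z)^p-1}{\pi^p}, \]
the familiar polynomial linking Kummer and Artin-Schreier theory. By \eqref{eq:Psi}, the element $1+e$ is a $p$-th power in $k$ whenever $ve\geq p\,v\pi-\alpha$.

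By \eqref{eq:perf}, every class in $k^\times/(k^\times)^p$ contains an element $1+e$ with $ve>0$. Suppose that $ve<p\,v\pi-\alpha$, and write $e=z^p(1+e')$ with $ve'\geq\alpha/p$. Then
\[ v\Big(\frac{1+e}{(1+z)^p}-1\Big)\geq\min\{ve+\alpha/p,\ vp+ve/p\}=ve+\alpha/p, \]
because $vp+ve/p-ve=\frac{p-1}{p}(p\,v\pi-ve)>\alpha/p$. Since $v\pi\in H$, finitely many such steps lead to a representative with $ve\geq p\,v\pi-\alpha$. Hence $k^\times=(k^\times)^p$. As $\zeta\in k$, Kummer theory shows that $k$ is $p$-closed.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

The density hypothesis is used only in the following lemma.

\begin{Lemma}\label{lem:dense}
Assume that $K$ is dense in $K^h$. Then $D=D_{IC}$ and $\Gamma=\Gamma_{IC}$.
\end{Lemma}

\begin{proof}
We may assume that $B$ has more than one element. If $B=\Kb$, then $K(b)^h=K^h$ for all $b\in S_{IC}$, and there is nothing to prove. So let $\gamma$ lie between two elements of $v\Kb$.

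Take $b\in S_{IC}$. By Proposition \ref{prop:stab}, $b$ has least degree over $K^h$ in $B$. Approximate its minimal polynomial over $K^h$ by monic polynomials over $K$ of the same degree. By continuity of roots, we find minimal centers arbitrarily close to $b$.

Suppose that $D\not\subseteq IC(b)$. As $D|IC$ is a Galois $p$-extension, there are fields $IC\subseteq M\subset F\subseteq D$ such that $F|M$ is cyclic of degree $p$, $M\subseteq IC(b)$ and $F\not\subseteq IC(b)$. Both $b$ and every minimal center $a$ lie in $S_M$. Lemma \ref{lem:suff} gives $vP(b)\leq p\lambda$, hence
\[ v(a-b)\leq p\lambda-(j_M-1)\gamma. \]
The right side does not depend on $a$, a contradiction. Thus $D\subseteq D_{IC}$. The reverse inclusion holds since minimal centers lie in $S_{IC}$.

Finally, let $H$ be a proper convex subgroup. Choose a minimal center $a$ with $v(a-b)-\gamma>H$. By \eqref{eq:unit}, we have $v(g(a)/g(b)-1)>H$ for every nonzero $g\in IC[x]$ of degree less than $j_{IC}$. So $IC(b)v_H=K(a)^hv_H$, and $\Gamma=\Gamma_{IC}$ follows.
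\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $L:=K(a)^h$. We consider the separable extensions $M$ of $IC$ inside $L$; for all of them $a\in S_M$. The hypotheses give $\{0\}\in\mathcal H_M$. So $\Gamma_M$ is a convex subgroup, and it is $\{0\}$ in rank one. Set
\[ \Delta_M:=\{\delta\in v\Kb\mid\delta\geq\gamma\text{ and }\varphi_M(\delta)\in vL\}. \]
If $\Delta_M$ has no least element modulo $\Gamma_M$, put $C_M:=M$. If $\gamma^*_M\in\Delta_M$ is least modulo $\Gamma_M$, put
\[ T_M:=\{\tau\in G_M\mid v(\tau a-a)>\gamma^*_M+\Gamma_M\}, \]
and let $C_M$ be the largest Galois extension of $M$ fixed pointwise by $T_M$. In both cases $C_M\subseteq L$, so $C_M|M$ is a Galois $p$-extension. We prove that $D_M=C_M$ by induction on $[L:M]$.

Let $F|M$ be cyclic of degree $p$ inside $L$, and $\rho=\rho(F)$. By Lemma \ref{lem:F}(iii), we have $\rho\in\Delta_M$ and
\[ J(F)=\{\varphi_M(\rho)-\varphi_M(\delta)\mid\delta\in\Delta_M,\ \delta\leq\rho\}. \]
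We obtain
\begin{equation}\label{eq:equiv}
F\subseteq D_M\iff\rho\text{ is least in }\Delta_M\text{ modulo }\Gamma_M\iff F\subseteq C_M.
\end{equation}
The first equivalence follows from Proposition \ref{prop:crit} and \eqref{eq:lip}. For the second, note that $T_M$ moves $F$ exactly when $\rho>\gamma_M^*+\Gamma_M$.

If no $F$ satisfies the conditions in \eqref{eq:equiv}, then $D_M=M=C_M$. Otherwise fix such an $F$. By Lemma \ref{lem:M}(iv), we have $S_F=S_M$, and $F(b)=M(b)$ for all $b$ in this set. So $D_F=D_M$ and $\Gamma_F=\Gamma_M$. By Lemma \ref{lem:F}(iii), $\rho$ lies in $\Delta_F$, and every $\delta\in\Delta_F$ with $\delta\leq\rho$ lies in $\Delta_M$. Hence $\rho$ is also least in $\Delta_F$ modulo $\Gamma_F$, and $T_F=T_M\cap G_F=T_M$. It follows that $C_M\subseteq C_F$. By induction, $C_F=D_F=D_M$. This field is Galois over $M$ and fixed by $T_M$, so it lies in $C_M$. Thus $D_M=C_M$.

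Now let $M=IC$. By Proposition \ref{prop:stab}, we have $\varphi(\delta)=\varphi_M(\delta)+vU(a)$ for $\delta\geq\gamma$, so $\Delta=\Delta_M$. Moreover, every $\tau\in G_{K^h}$ with $v(\tau a-a)\geq\gamma$ lies in $G_M$. Together with Lemma \ref{lem:dense}, this proves (i) and (ii).

\smallskip
For (iii) we may assume that $D\neq M$, so that $\gamma^*$ exists. There are only finitely many differences $v(\tau a-a)-\gamma^*$ with $\tau\in G_M$. Choose $H\in\mathcal H_M$ containing those which lie in $\Gamma$. Put $w:=v_H$, take $c\in\Kb$ with $vc=\gamma^*$, and consider the open subgroup
\[ G^+:=\{\tau\in G_M\mid w(\tau a-a)\geq wc\}. \]
By the choice of $H$, the group $T_M$ is defined by the corresponding strict inequality. If $F\subseteq D$ is cyclic of degree $p$ over $M$, then $\rho(F)-\gamma^*\in H$ by \eqref{eq:equiv}, so $G^+$ moves $F$. The image of $G^+$ thus lies in no maximal subgroup of the $p$-group $\Gal(D|M)$. Hence it is the whole group.

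Let $M^+\subseteq L$ be the fixed field of $G^+$, and let $I\subseteq G^+$ be the inertia group of $w$. As $Lw$ is $p$-closed, so is $M^+w$ by Lemma \ref{lem:descent}. Therefore $G^+/I$ has no nontrivial finite $p$-quotient, and $I$ maps onto $\Gal(D|M)$.

If $\ch Lw=0$, then $vp\in H$ and $I$ is abelian, so we are done. If $\ch Lw=p$, then the ramification group $W$ of $w$ is the $p$-Sylow subgroup of $I$, and it also maps onto $\Gal(D|M)$. We have $w(\tau y-y)>wy$ for $\tau\in W$ and $y\in\Kb^\times$. Hence
\[ W\longrightarrow(\Kb w,+),\qquad\tau\longmapsto\frac{\tau a-a}{c}\,w \]
is a homomorphism. Its kernel lies in $T_M$ and so fixes $D$. Thus $\Gal(D|M)$ is elementary abelian.
\end{proof}

\section{Other results}\label{sec:other}

For valuation algebraic extensions, estimates for $IC$ are given in \cite{D3}. Theorem \ref{thm:A} yields an equality for these too.

\begin{Corollary}
Assume that $K\nu$ is not Artin-Schreier closed, and let $\omega$ be any extension of $\nu$ to $K(x)$. For $c\in\Kb$, let $S(c)$ be the set of elements of least degree over $K$ in the ball $B_c:=\{b\in\Kb\mid v(b-c)\geq v(x-c)\}$. Then
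\[ IC(K(x)|K,\omega)=\bigcup_{c\in\Kb}\ \bigcap_{b\in S(c)}\big(K^\sep\cap K(b)^h\big). \]
\end{Corollary}

\begin{proof}
An element of $G_{K^h}$ preserves $v$ on $\Kb(x)$ exactly when it preserves every $B_c$. These balls form a chain, and so do their stabilizers. As in Proposition \ref{prop:stab}, it follows that $IC(K(x)|K,\omega)$ is the union of the fixed fields of the stabilizers. Now apply Proposition \ref{prop:stab} and Theorem \ref{thm:A} to each of the valuations $v_{c,v(x-c)}$.
\end{proof}

The next lemma moves examples from a finite extension down to $K$. It uses Krasner's Lemma in the manner of \cite{Ku}.

\begin{Lemma}\label{lem:transport}
Let $(K,\nu)$ be henselian and nontrivially valued, and let $M|K$ be finite and separable. Let $B_0=\{b\in\Kb\mid v(b-a)\geq\gamma_0\}$ be a ball different from $\Kb$ and preserved by $G_M$. Then there is a valuation transcendental $\omega$ with $IC(K(x)|K,\omega)=M$ whose minimal fields are the fields $M(b)$, where $b$ has least degree over $M$ in $B_0$.
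\end{Lemma}

\begin{proof}
Write $M=K(u)$. The values of the elements of $B_0$ are bounded below. So there is $c\in K^\times$ such that $v(cb)>v(u-u')$ for all $b\in B_0$ and all conjugates $u'\neq u$ of $u$. Let $\omega$ be the restriction of $v_{u+ca,\,\gamma_0+vc}$, whose ball is $u+cB_0$. Krasner's Lemma gives $K(u+cb)=M(b)$ for $b\in B_0$, which identifies the minimal fields. The group $G_M$ preserves $u+cB_0$. Conversely, if $\tau\in G_K$ preserves it, then $\tau u-u=c(b-\tau a)$ for some $b\in B_0$, and this forces $\tau u=u$. So $IC=M$ by Proposition \ref{prop:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $D\neq IC$ for some $\omega$. Then $IC$ is not $p$-closed, by Lemma \ref{lem:M}(ii). Its residue field is Artin-Schreier closed, by Theorem \ref{thm:A} and Lemma \ref{lem:descent}. So (ii) fails.

Conversely, let $M|K$ be finite and separable with $Mv$ Artin-Schreier closed, and let $F=M(a)$ be cyclic of degree $p$ over $M$, with generator $\sigma$. Then $\nu$ is nontrivial, and $Fv|Mv$ is purely inseparable. So $Fv$ is Artin-Schreier closed and $F|M$ is not tame. Hence $\sigma$ is induced by an element of the absolute ramification group, and $\sigma y\sim y$ for all $y\in F^\times$.

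All conjugates $a'\neq a$ of $a$ over $M$ have the same value $\gamma_0:=v(a'-a)$. The ball $B_0$ of radius $\gamma_0$ around $a$ is preserved by $G_M$. It contains no $c\in M$, because $\sigma(a-c)\sim a-c$ gives $v(a-c)<\gamma_0$. By Lemma \ref{lem:M}(i), $a$ has least degree over $M$ in $B_0$. For the valuation $v_{a,\gamma_0}$ over $M$ we have $\rho(F)=\gamma_0$, so $J(F)=\{0\}$. By Proposition \ref{prop:crit}, all minimal fields equal $F$. Lemma \ref{lem:transport} now gives $\omega$ with $IC=M$ and $D=F$.
\end{proof}

Finally, we show that no improvement of \eqref{eq:bounds} can be stated in terms of one minimal field alone.

\begin{Proposition}\label{prop:all}
Let $K$ be a henselian discretely valued field with perfect residue field, and $L|K$ a finite separable extension. For every field $M$ with $L\cap K^r\subseteq M\subseteq L$, there is a valuation transcendental $\omega$ which has $L$ as a minimal field and satisfies $IC(K(x)|K,\omega)=M$.
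\end{Proposition}

\begin{proof}
The extension $L|M$ is totally ramified, and its degree $q$ is a power of $p$. Let $a$ be a uniformizer of $L$. Then $a^q\sim c$ for some $c\in M$, so $\tau a\sim a$ for all $\tau\in G_M$. Choose a real number $\gamma_0$ with $va<\gamma_0\leq v(\tau a-a)$ for all $\tau\in G_M$. The ball of radius $\gamma_0$ around $a$ is preserved by $G_M$. Its elements have value $va$, hence degree at least $q$ over $M$. Now apply Lemma \ref{lem:transport}.
\end{proof}

\section{Examples}\label{sec:ex}

In all examples, $q=p^m$ with $m\geq1$.

\begin{Example}\label{ex:sharp}
Let $K=\FF_q((t))$ with $vt=1$. Take $a$ with $a^q-a=1/t$, and let $\omega$ be the restriction of $v_{a,0}$. Every $b\in B$ has value $-1/q$, so $a$ is a minimal center. Its conjugates $a+\FF_q$ lie in $B$. Hence $IC=K$ and $[K(a):IC]=p^m$.

Let $b$ be any minimal center. Then $K(b)v=\FF_q$, and $b^q-b-1/t=(b-a)^q-(b-a)$ has a residue $c\in\FF_q$. By Hensel's Lemma, $K(b)$ contains a root $y$ of $Y^q-Y-1/t-c$. For $\xi\in\FF_q^\times$, it then contains the root $\sum_{i<m}(\xi y)^{p^i}$ of the irreducible polynomial $Z^p-Z-\xi(1/t+c)$.

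Now take $m$ minimal centers, with residues $c_1,\dots,c_m$. As $\dim_{\FF_p}\FF_q=m$, there is $\xi\neq0$ such that each $\xi(c_i-c_1)$ has trace zero over $\FF_p$. These elements have the form $z^p-z$ with $z\in\FF_q$. So the $m$ minimal fields share an extension of $K$ of degree $p$. Thus $m+1$ fields are needed in Theorem \ref{thm:A}.
\end{Example}

\begin{Example}
Let $K=\overline{\FF}_p((t))$, take $a$ as before, and let $\omega$ be the restriction of $v_{a,\gamma}$ for a real number $\gamma$ with $-1/q<\gamma\leq0$. Again $a$ is a minimal center and $IC=K$. We have $\Gamma=\{0\}$, $vK(a)=q^{-1}\ZZ$, and $\varphi(\delta)=q\delta$ for $\delta\leq0$. So $\gamma^*$ is the least element of $q^{-2}\ZZ$ which is at least $\gamma$. Theorem \ref{thm:B} gives
\[ D=K\ \text{ if }\gamma\leq-1/q^2,\qquad D=K(a)\ \text{ if }\gamma>-1/q^2. \]
Thus every elementary abelian $p$-group occurs as $\Gal(D|IC)$, for residue transcendental as well as value transcendental extensions.
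\end{Example}

\begin{Example}
Let $K=\overline{\QQ}_p((t))$, with the composition of the $t$-adic and the $p$-adic valuation. This field is henselian of rank two. Take $a=t^{1/q}$, a primitive $q$-th root of unity $\zeta$, and $\gamma:=va+v(\zeta-1)$. Let $\omega$ be the restriction of $v_{a,\gamma}$. All conjugates of $a$ lie in $B$, so $IC=K$. Every element of $B$ has value $va$, so the minimal fields have degree $q$. But $K(a)$ is the only extension of $K$ of degree $q$. Hence $D=K(a)$ is cyclic of degree $q$ over $IC$.

Here $\Gamma$ is the convex subgroup generated by $vp$. For $m\geq2$, this shows that the condition $vp\notin\Gamma$ in Theorem \ref{thm:B}(iii) is needed, and that $\Gamma$ cannot be replaced by $\{0\}$ in Theorem \ref{thm:B}(ii).
\end{Example}

\end{document}
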